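# Sharp Error Estimates and the Optimal Graph Radius for $p$-Laplacian Regularization in Semi-Supervised Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitely many labels are extended to $n$ random points by minimizing the $p$-Dirichlet energy of a geometric graph of radius $\varepsilon$. Slepčev and Thorpe identified radii for which this procedure is consistent. They observed numerically that the error is smallest near the connectivity radius, and asked for an explanation. We determine the size of the error on the flat torus, for $p>d\ge2$ and $p\ge3$, down to a constant multiple of the connectivity radius.

For uniform data in the well-posed regime the error is asymptotic to an explicit multiple of $(n\varepsilon^p)^{1/(p-1)}$. No competing term appears as the graph becomes sparse, so the best radius is of the order of the connectivity radius. For generic nonuniform data a bias of order $(n\varepsilon^d)^{-1}$ appears, up to a logarithm, and the best radius is larger by a power of $n$. Both statements follow from a maximum-norm homogenization estimate for the graph $p$-Laplacian, which requires no assumption on the critical points of the limit.

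## 1 Introduction

Graph-based semi-supervised learning extends a few labels to a large sample by asking that the extension vary slowly along the edges of a neighborhood graph. Let $(x_i,y_i)$, $i=1,\dots,N$, be the labeled data, and let $X_1,\dots,X_n$ be independent unlabeled points with density $\rho$. Given a kernel $\eta$ and a radius $\varepsilon$, put $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$. The $p$-Laplacian estimator $f_n$ minimizes
$$
\mathcal E_n(f)=\frac1{n^2\varepsilon^p}\sum_{x,x'}\eta_\varepsilon(|x-x'|)\,|f(x)-f(x')|^p\qquad\text{subject to } f(x_i)=y_i, \tag{1.1}
$$
where the sum runs over all ordered pairs of data points. Its continuum counterpart $u$ minimizes
$$
\int\rho^2|\nabla u|^p\,dx\qquad\text{subject to } u(x_i)=y_i. \tag{1.2}
$$

Slepčev and Thorpe [ST] proved that, somewhat above the connectivity scale $(\log n/n)^{1/d}$, the estimator converges to $u$ if $n\varepsilon^p\to0$ and degenerates if $n\varepsilon^p\to\infty$. Their proof is by compactness and gives no rate. Their experiments, with uniform data, showed that the error is smallest when the graph is barely connected, although the graph energy is then a poor approximation of (1.2). They posed the explanation as an open problem and suggested stochastic homogenization as the tool [ST, Remark 6.1].

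We solve this problem on the torus, up to a constant factor in the radius. Suppose $n\varepsilon^d\ge K\log n$ and $n\varepsilon^p\le1$. We prove that, with high probability,
$$
\max_j|f_n(X_j)-u(X_j)|\asymp(n\varepsilon^p)^{\frac1{p-1}}\qquad\text{if }\rho\text{ is constant}.
$$
For a generic nonconstant density we prove, up to a logarithm in the last term, that
$$
\max_j|f_n(X_j)-u(X_j)|\asymp(n\varepsilon^p)^{\frac1{p-1}}+\frac1{n\varepsilon^d}.
$$
Thus the observed phenomenon is real, and it is special to uniform data.

The first term is the height of the spike at a label. A labeled vertex has about $n\varepsilon^d$ edges, and the whole flux leaving the label must pass through them. The second term comes from the randomness of the graph, which lowers its effective conductivity by a relative amount of order $(n\varepsilon^d\rho)^{-1}$. When $\rho$ is constant this only multiplies the energy by a constant, which does not change the constrained minimizer.

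The difficulty is to show that all other effects are smaller. At the connectivity scale the spike has height about $\varepsilon^\beta$, where $\beta=(p-d)/(p-1)$ can be arbitrarily close to $1$. So we need an almost first-order homogenization estimate, in the maximum norm, for a degenerate equation. The solution is singular at the labels and in general only $C^{1,\alpha}$ elsewhere.

The proof has two parts. We first construct correctors on the graph which grow more slowly than a prescribed small power and depend in a Lipschitz way on the slope. We then show that the residual of the two-scale expansion is a Hardy weight for the linearized $p$-Laplacian. This forces the energy of the error in a band of its values to decay geometrically as the band is narrowed. The maximum-norm bound follows without any lower bound on $|\nabla u|$.

Section 2 states the results and Section 3 collects background. Section 4 treats the correctors and Section 5 proves the error estimates. Section 6 gives the sharp rate for the improved model of [ST], and Section 7 compares the results with the experiments reported there.

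### 1.1 Discussion of Related Works

Laplacian regularization goes back to Zhu, Ghahramani and Lafferty [ZGL], and its degeneracy with few labels was pointed out in [NSZ]. Alamgir and von Luxburg [AL] and El Alaoui et al. [E+] studied larger exponents. The splitting of a resistance into a part near the endpoints and a global part appears in [AL] and, for $p=2$, in [LRH]. Our effective functional (2.2) is a quantitative form of that idea.

Rates are known for several neighboring problems. Calder, Slepčev and Thorpe [CST] treat $p=2$ with a growing number of labels. Bungert, Calder and Roith [BCR] obtain algebraic rates for $p=\infty$ near the connectivity scale. Bungert et al. [B+] obtain $L^1$ rates for the linear Poisson learning problem, at radii well above that scale. Weihs, Fadili and Thorpe [WFT] give rates for a discretized $p$-Laplacian flow with a distributed fidelity term. We know of no earlier rate for (1.1).

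For the linear graph Laplacian on Poisson clouds, Braides and Caroccia [BC] proved homogenization in the plane. Armstrong and Venkatraman [AV] obtained optimal estimates at all supercritical intensities, which is a sparser regime than ours. For nonlinear equations in the continuum, optimal rates are due to Fischer and Neukamm [FN] under uniform ellipticity, and to Clozeau and Gloria [CG] for nondegenerate operators of $p$-growth. The latter work excludes the $p$-Laplacian itself.

We borrow several ideas. Estimating correctors by sensitivity and concentration goes back to Naddaf and Spencer and to Gloria and Otto [GO]. Our two-scale expansion has the form used in [FN, CG]. Extending a Lipschitz function from a good event before applying concentration appears in [Co]. The weighted error norm is that of Barrett and Liu [BL], second-derivative estimates with negative powers of the gradient appear in [DS], and the use of truncations follows Stampacchia.

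## 2 Setting and Main Results

We work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ under the following assumptions.

- **(A1)** $d\ge2$, $p>d$ and $p\ge3$.
- **(A2)** $X_1,\dots,X_n$ are independent, with a smooth positive density $\rho$.
- **(A3)** The points $x_1,\dots,x_N$ are distinct, and the labels $y_i$ are not all equal.
- **(A4)** $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, positive and continuous at $0$, and zero on $(1,\infty)$.
- **(A5)** Either $\rho\equiv1$, or $\eta$ is Lipschitz.

We write $J(\xi)=|\xi|^{p-2}\xi$ for both scalars and vectors, and
$$
k=n\varepsilon^d,\qquad \beta=\frac{p-d}{p-1}\in(0,1),\qquad h=(n\varepsilon^p)^{\frac1{p-1}}=k^{\frac1{p-1}}\varepsilon^\beta .
$$
Let $\bar\eta=\int\eta(|z|)\,dz$ and $\sigma_\eta=\int\eta(|z|)|z_1|^p\,dz$.

Fix $m\ge1$ and let $n\ge2$. A radius is *admissible* if $k\ge K\log n$ and $\varepsilon\le\varepsilon_0$. Here $K$ is sufficiently large and $\varepsilon_0$ sufficiently small, depending on $m$ and the data in (A1)–(A5). *With high probability* means with probability at least $1-n^{-m}$. Constants $c,C$, and those implicit in $\asymp$, do not depend on $n$ or $\varepsilon$.

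The effective conductivity of the graph is defined by a cell problem. For independent uniform points $U_1,\dots,U_n$ in $\mathbb T^d$, let
$$
\sigma_n(\varepsilon)=\mathbb E\min_{\phi\in\mathbb R^n}\frac1{n^2\varepsilon^p}\sum_{i,j}\eta_\varepsilon(|U_j-U_i|)\,\big|e_1\cdot(U_j-U_i)+\phi_j-\phi_i\big|^p, \tag{2.1}
$$
where differences of nearby points are read in $\mathbb R^d$. Set
$$
b_n(x)=\rho(x)^2\,\sigma_n\big(\varepsilon\rho(x)^{1/d}\big),\qquad \deg_i=\frac1n\sum_j\eta_\varepsilon(|X_j-x_i|).
$$
Let $u_n$ be the minimizer over $W^{1,p}(\mathbb T^d)$ of
$$
\int b_n|\nabla v|^p\,dx+\frac2{n\varepsilon^p}\sum_{i=1}^N\deg_i\,|v(x_i)-y_i|^p. \tag{2.2}
$$

**Theorem 2.1 (quantitative homogenization).** *Assume (A1)–(A5). For each admissible $\varepsilon$, with high probability, $f_n$ and $u_n$ are unique and*
$$
\max_{j\le n}|f_n(X_j)-u_n(X_j)|\le C\varepsilon^\beta\operatorname{osc}u_n .
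$$

Let $\mathrm{err}_\infty$ and $\mathrm{err}_1$ be the maximum and the mean of $|f_n(X_j)-u(X_j)|$ over $j\le n$. The empirical $L^p$ error lies between them.

**Theorem 2.2 (size of the error).** *Assume (A1)–(A5). For each admissible $\varepsilon$ the following bounds hold with high probability.*

*(i) If $\rho\equiv1$, then*
$$
c\min(h,1)\le\mathrm{err}_1\le\mathrm{err}_\infty\le C\min(h,1).
$$
*Moreover, write $-\operatorname{div}J(\nabla u)=\sum_iq_i\delta_{x_i}$. If $n\to\infty$ and $h\to0$ along admissible radii, then*
$$
\frac{\mathrm{err}_\infty}{h}\longrightarrow\max_i\Big(\frac{\sigma_\eta|q_i|}{2\bar\eta}\Big)^{\frac1{p-1}}\quad\text{in probability}. \tag{2.3}
$$

*(ii) For general $\rho$,*
$$
c\min(h,1)\le\mathrm{err}_\infty\le C\Big(\min(h,1)+\frac{\log k}k\Big).
$$
*If $\nabla\rho$ and $\nabla u$ are both nonzero at some point other than the $x_i$, then also $\mathrm{err}_\infty\ge c/k$.*

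The last condition holds, for instance, if $\rho$ is not constant on any open set.

**Corollary 2.3 (optimal radius).** *Take $m=3$, and let $\varepsilon_*$ minimize $\mathrm{err}_\infty$ among the admissible radii in $n^{-1}\mathbb N$. Almost surely the following hold for large $n$.*

*(i) If $\rho\equiv1$, then $\varepsilon_*\asymp(\log n/n)^{1/d}$, and the minimal error is of order $n^{-\beta/d}(\log n)^{p/(d(p-1))}$. The same is true for $\mathrm{err}_1$.*

*(ii) Under the last condition of Theorem 2.2, $\varepsilon_*$ is of order $n^{-p/(p+d(p-1))}$ and the minimal error is of order $n^{-(p-d)/(p+d(p-1))}$, both up to powers of $\log n$.*

*Remark 2.4.* The connectivity radius is of order $(\log n/n)^{1/d}$ [Pe]. So the conclusion about $\varepsilon_*$ in (i) is unchanged if we also allow the smaller radii at which the graph is connected.

*Remark 2.5.* Theorem 2.1 also applies in the degenerate regime $h\to\infty$. There $\operatorname{osc}u_n\asymp1/h$, by (5.13) below. The theorem therefore identifies the nearly flat profile of $f_n$, with relative error $O(\varepsilon^\beta)$, as the solution of a $p$-Poisson equation with point sources.

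## 3 Background Material

### 3.1 Regularity of $p$-Harmonic Functions

With $V(\xi)=|\xi|^{(p-2)/2}\xi$ we have
$$
(J(\xi+\xi')-J(\xi))\cdot\xi'\asymp|V(\xi+\xi')-V(\xi)|^2\asymp(|\xi|+|\xi'|)^{p-2}|\xi'|^2. \tag{3.1}
$$
Let $b$ be Lipschitz and bounded between positive constants. Let $v$ solve $\operatorname{div}(bJ(\nabla v))=0$ in an open subset of $\mathbb T^d$. We use the following classical facts [Di, To, Gi, HKM]. The comparison principle and the strong maximum principle hold. Also $v\in C^1$ and $V(\nabla v)\in H^1_{\rm loc}$. For balls $B_{2s}$ in the domain and compactly supported Lipschitz functions $\zeta$,
$$
\sup_{B_s}|\nabla v|\le C\min\Big(s^{-d}\!\int_{B_{2s}}\!|\nabla v|,\ s^{-1}\operatorname*{osc}_{B_{2s}}v\Big), \tag{3.2}
$$
$$
\int|\nabla V(\nabla v)|^2\zeta^2\le C\int|\nabla v|^p\big(|\nabla\zeta|^2+\zeta^2\big). \tag{3.3}
$$
Inequality (3.3) is the Caccioppoli inequality for the differentiated equation. If $b$ is smooth, then $v$ is smooth where $\nabla v\ne0$.

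### 3.2 Weighted Estimates and Concentration

Let $\mathbb T_L=\mathbb R^d/L\mathbb Z^d$. A symbol satisfying the Mikhlin conditions of all orders defines a Calderón–Zygmund operator on $\mathbb T_L$. For $1<q<\infty$ this operator is bounded on $L^q$ with any $A_q$ weight, uniformly in $L$ [St, Chapters V–VI]. For fixed $0\le t<d$, the weights $(R+|x-x_0|)^{-t}$ belong to $A_1$ uniformly in $R,x_0,L$.

We also use Freedman's inequality [Fr]. Suppose a martingale has increments bounded by $b$ and conditional variances with sum at most $s^2$. Then it deviates from its mean by more than $C(s\sqrt t+bt)$ with probability at most $2e^{-t}$.

### 3.3 Reduction to a Uniform Sample

By Moser's theorem [Mo] there is a smooth diffeomorphism $\Phi$ of $\mathbb T^d$ with $\rho(\Phi)\det D\Phi=1$. We take $\Phi=\mathrm{id}$ if $\rho\equiv1$. Put $L=1/\varepsilon$, and let $x\in\mathbb T_L$ represent the point $\Phi(\varepsilon x)$. The sample becomes a family of independent uniform points $Z_j\in\mathbb T_L$, and the labeled points become points $o_i$. Define
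$$
\nu=\frac1k\sum_j\delta_{Z_j},\qquad W(x,x')=\eta\big(L|\Phi(\varepsilon x)-\Phi(\varepsilon x')|\big),\qquad A(x)=D\Phi(\varepsilon x).
$$

Let $\mathcal A$ be the compact set of all matrices $A(x)$ and $(\det A(x))^{1/d}I$, and put $\eta_A(z)=\eta(|Az|)$. Fix $R_0\ge2$ such that $|x-x'|<R_0$ whenever $L|\Phi(\varepsilon x)-\Phi(\varepsilon x')|\le2$, or $|A(x-x')|\le2$ for some $A\in\mathcal A$. By (A5), for $A,A'\in\mathcal A$ and $x,x'$ within bounded distance of $x_0$,
$$
|\eta_A-\eta_{A'}|\le C|A-A'|,\qquad|W(x,x')-\eta_{A(x_0)}(x'-x)|\le C/L. \tag{3.4}
$$

Write $[\psi](x,x')=\psi(x')-\psi(x)$ and $\nu^2=\nu\otimes\nu$. Let $f$ and $v$ denote $f_n$ and $u_n$ in the new coordinates. Their Euler–Lagrange equations are
$$
\iint WJ([f])[\psi]\,d\nu^2=\frac2k\sum_i\int W(o_i,\cdot)J(y_i-f)\psi\,d\nu\quad\text{for all }\psi, \tag{3.5}
$$
$$
-\operatorname{div}\bar F(\nabla v,A(x))=\sum_iQ_i\delta_{o_i},\qquad Q_i=\frac2kJ(y_i-v(o_i))\int W(o_i,\cdot)\,d\nu, \tag{3.6}
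$$
where
$$
\bar F(\xi,A)=\sigma_n(\varepsilon/\lambda)\,\lambda^{-d}A^{-1}J(A^{-T}\xi),\qquad\lambda=(\det A)^{1/d}.
$$

## 4 Regularity and Asymptotics of the Correctors

Fix $\alpha\in(0,1)$, and let $\delta>0$ be small. In this section $C$ may depend on $\alpha$ but not on $\delta$. The constants $K$ and $\varepsilon_0$ are chosen last.

A *configuration* is a measure $k^{-1}\sum_{j\le n}\delta_{z_j}$ on $\mathbb T_L$. It is *regular* if every axis-parallel cube of side in $[\delta/2,\delta]$ has mass within a factor $1\pm\delta$ of its volume. By Chernoff's bound on a finer grid, the random configuration $\nu$ is regular with high probability. The graph is then connected and $\deg_i\asymp1$.

We put $Dw(x)=\operatorname{osc}_{B(x,1)}w$. We write $g^*(x)$ for the supremum of $|g|$ on a ball about $x$, whose radius depends only on $R_0$ and may increase from line to line. Given $x_0\in\mathbb T_L$ and $1\le R\le L$, let
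$$
\omega(x)=(R+|x-x_0|)^{\alpha-d},\qquad q=1+\frac\alpha d,\qquad\|g\|=\Big\|\omega\sup_{B(\cdot,1)}|g|\Big\|_{L^q(\mathbb T_L)} .
$$
Then $\|g^*\|\le C\|g\|$. Since $(d-\alpha)q<d$, the weight $\omega^q$ belongs to $A_1$. All estimates below are uniform in $x_0$ and $R$.

For $\theta=(\xi,A)\in\Theta:=S^{d-1}\times\mathcal A$, define
$$
a_\theta(z)=\eta_A(z)J'(\xi\cdot z),\qquad\mathcal L_\theta w(x)=\int a_\theta(z)(w(x+z)-w(x))\,dz .
$$
The kernel is even, bounded and nonnegative, and it is at least $c$ on some ball of radius $c$. Since $\eta$ is monotone,
$$
\int\operatorname*{osc}_{B(z,s)}a_\theta\,dz\le Cs\qquad(0<s\le1). \tag{4.1}
$$
The symbol of $-\mathcal L_\theta$ is $\mathsf m_\theta(s)=\int a_\theta(z)(1-\cos(s\cdot z))\,dz\asymp\min(1,|s|^2)$.

**Lemma 4.1 (linear estimate).** *There is a smooth even mollifier $\kappa$, supported in $B(0,1)$, such that the following holds for small $\delta$. Let $\nu$ be regular, and let $a$ be symmetric with*
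$$
|a(x,x')-a_\theta(x'-x)|\le C\delta^{1/2}\mathbf 1_{|x-x'|\le R_0}.
$$
*Let $w$ and $g\ge0$ be bounded Borel functions with*
$$
\Big|\int a(x,\cdot)[w](x,\cdot)\,d\nu\Big|\le g(x)\quad\text{for every }x\in\mathbb T_L. \tag{4.2}
$$
*Then*
$$
\|Dw\|_\infty\le C\|\nabla\kappa*w\|_\infty+C\|g\|_\infty. \tag{4.3}
$$
*If in addition*
$$
\Big|\iint a[w][\psi]\,d\nu^2\Big|\le\int g\,|\nabla\psi|^*\,dx\quad\text{for all smooth }\psi, \tag{4.4}
$$
*then $\|Dw\|\le C\|g\|$.*

*Proof.* Put $\Gamma=(\delta^{1/2}Dw+g)^*$, and partition $\mathbb T_L$ into cubes of side in $[\delta/2,\delta]$. By (4.2),
$$
\Big|\int a_\theta(x'-x)(w(x')-w(x))\,d\nu(x')\Big|\le C\Gamma(x).
$$
Subtract these integrals at two points of the same cube. By (4.1) and the bound $\int a_\theta(\cdot-x)\,d\nu\ge c$, the oscillation of $w$ on the cube is at most $C\Gamma$. We may therefore replace $\nu$ by Lebesgue measure, cube by cube. Then (4.2) and (4.4) give, respectively,
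$$
|\mathcal L_\theta w|\le C\Gamma,\qquad\Big|\int\psi\,\mathcal L_\theta w\Big|\le C\int\Gamma|\nabla\psi|^*. \tag{4.5}
$$

Let $\kappa=\kappa_0*\kappa_0$, where $\kappa_0$ is an even mollifier of radius $r_0\le1/2$, and let $\bar a=a_\theta/\int a_\theta$. The first bound in (4.5) says that $w=\bar a*w+O(\Gamma)$. By (4.1), $\|\bar a-\bar a*\kappa\|_{L^1}\le Cr_0$. Hence
$$
Dw(x)\le C\int_{B(x,C)}|\nabla\kappa*w|+Cr_0(Dw)^*(x)+C\Gamma(x), \tag{4.6}
$$
with $C$ independent of $r_0$. This gives (4.3) when $r_0$ and $\delta$ are small.

Apply the second bound in (4.5) to $\kappa_0*\psi$. We obtain $|\int\psi\,\kappa_0*\mathcal L_\theta w|\le C(r_0)\int\Gamma|\nabla\psi|$. By the Hahn–Banach theorem, $\kappa_0*\mathcal L_\theta w=\operatorname{div}G$ with $|G|\le C(r_0)\Gamma$. Thus $\nabla\kappa*w$ is obtained from $G$ by the multiplier $\hat\kappa_0(s)\,s\otimes s/\mathsf m_\theta(s)$. This symbol satisfies the Mikhlin conditions uniformly in $\theta$. By Section 3.2 and (4.6),
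$$
\|Dw\|\le Cr_0\|Dw\|+C(r_0)\big(\delta^{1/2}\|Dw\|+\|g\|\big).
$$
Choose $r_0$ small, and then $\delta$ small. ∎

### 4.1 Sensitivity and Concentration

We first truncate the corrector equation. Let $\tau$ be the projection of $\mathbb R$ onto $[-\delta^{1/2},\delta^{1/2}]$, and set
$$
j_\theta(z,t)=\eta_A(z)\Big(J(\xi\cdot z)+\int_0^tJ'(\xi\cdot z+\tau(s))\,ds\Big).
$$
This function is odd in $(z,t)$ and nondecreasing in $t$. It equals $\eta_A(z)J(\xi\cdot z+t)$ for $|t|\le\delta^{1/2}$. Since $p\ge3$, the function $J'$ is locally Lipschitz. Together with (3.4) this gives
$$
\begin{gathered}
|\partial_tj_\theta-a_\theta|\le C\delta^{1/2},\qquad|j_\theta-j_{\theta'}|\le C|\theta-\theta'|(1+|t|),\\
|\partial_tj_\theta(z,t)-\partial_tj_{\theta'}(z,t')|\le C(|\theta-\theta'|+|t-t'|).
\end{gathered}\tag{4.7}
$$
In particular, difference quotients of $j_\theta$ in $t$ are admissible coefficients in Lemma 4.1.

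For regular $\nu$, let $\phi_\theta$ solve
$$
\int j_\theta\big(x'-x,[\phi_\theta](x,x')\big)\,d\nu(x')=0\quad\text{for every }x\in\mathbb T_L. \tag{4.8}
$$
On the atoms this is the Euler–Lagrange equation of a convex function. That function is uniformly convex modulo constants, because the edges on which $\partial_tj_\theta\ge c$ form a connected graph. At any other point, (4.8) is a strictly monotone scalar equation for $\phi_\theta(x)$. So $\phi_\theta$ exists, is bounded and Borel, and is unique up to a constant.

We abbreviate the integrand in (4.8) by $\mathsf j_\theta(x,x')$. It is antisymmetric, so $\iint\mathsf j_\theta[\psi]\,d\nu^2=0$ for all $\psi$. The function $\phi_\theta$ satisfies (4.2) with $g=C\delta$, because $j_\theta(\cdot,0)$ is odd, and it satisfies (4.4) with $g=C$. The difference $\phi_\theta-\phi_{\theta'}$ satisfies both with $g=C|\theta-\theta'|(1+\|D\phi_{\theta'}\|_\infty)$. Lemma 4.1 gives the crude bounds
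$$
\|D\phi_\theta\|_\infty\le CL^d,\qquad\|D(\phi_\theta-\phi_{\theta'})\|_\infty\le CL^{2d}|\theta-\theta'|. \tag{4.9}
$$

Define the smooth flux field
$$
F_\theta(z)=\iint\mathsf j_\theta(x,x')\,(x'-x)\int_0^1\kappa(z-x-s(x'-x))\,ds\,d\nu^2 .
$$
Since $\int F_\theta\cdot\nabla\psi=\iint\mathsf j_\theta[\kappa*\psi]\,d\nu^2=0$, it is divergence free. Put $Y_\theta=(\nabla\kappa*\phi_\theta,F_\theta)$.

For $M\ge1$ we consider two kinds of translation invariant sets of configurations, each with an associated field $Y$.

- $\mathcal G(\theta,M)$ consists of the regular configurations with $\|D\phi_\theta\|_\infty\le M$. Here $Y=Y_\theta$.
- $\mathcal G(\theta,\theta',M)$ consists of those in $\mathcal G(\theta,1)\cap\mathcal G(\theta',1)$ with $\|D(\phi_\theta-\phi_{\theta'})\|_\infty\le M|\theta-\theta'|$. Here $Y=(Y_\theta-Y_{\theta'})/|\theta-\theta'|$.

We measure the distance between configurations by $\mathsf d(\nu,\tilde\nu)=\int\omega\,d|\nu-\tilde\nu|$. A tilde marks objects built from $\tilde\nu$.

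**Lemma 4.2 (sensitivity).** *If $\nu$ and $\tilde\nu$ lie in the same set of either kind, then $\|\tilde Y-Y\|\le CM\,\mathsf d(\nu,\tilde\nu)$. For the first kind, also $\|D(\tilde\phi_\theta-\phi_\theta)\|\le CM\,\mathsf d(\nu,\tilde\nu)$.*

*Proof.* Let $g_0(x)=|\nu-\tilde\nu|(B(x,C))$. Minkowski's inequality gives $\|g_0\|\le C\mathsf d$. Put $w_\theta=\tilde\phi_\theta-\phi_\theta$. Then $\tilde{\mathsf j}_\theta-\mathsf j_\theta=a^\theta[w_\theta]$, where
$$
a^\theta=\int_0^1\partial_tj_\theta(x'-x,[\phi_\theta]+s[w_\theta])\,ds .
$$
The two corrector equations give
$$
\int a^\theta[w_\theta]\,d\nu(x')=\int\tilde{\mathsf j}_\theta\,d(\nu-\tilde\nu)(x'),\qquad\iint a^\theta[w_\theta][\psi]\,d\nu^2=\iint\tilde{\mathsf j}_\theta[\psi]\,d(\nu^2-\tilde\nu^2). \tag{4.10}
$$
For the first kind, Lemma 4.1 applies with $g=CMg_0$ and bounds $\|Dw_\theta\|$. The bound on $Y$ follows from $|\tilde Y_\theta-Y_\theta|\le C((Dw_\theta)^*+Mg_0)$.

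For the second kind, (4.7) gives $|a^\theta-a^{\theta'}|+|\tilde{\mathsf j}_\theta-\tilde{\mathsf j}_{\theta'}|\le CM|\theta-\theta'|$. Subtract (4.10) for $\theta$ and $\theta'$. Then $w_\theta-w_{\theta'}$ satisfies (4.2) and (4.4) with coefficient $a^\theta$ and
$$
g=CM|\theta-\theta'|\big(g_0+(Dw_{\theta'})^*\big).
$$
By the first part with $M=1$, we have $\|g\|\le CM|\theta-\theta'|\mathsf d$. Finally, the change in $Y_\theta-Y_{\theta'}$ is pointwise at most $C\big((D(w_\theta-w_{\theta'}))^*+g\big)$. ∎

**Lemma 4.3 (concentration).** *Let $\Xi$ be a bounded Borel function on a Borel set $\mathcal G$ of configurations, and suppose it is $M$-Lipschitz for $\mathsf d$. Then $\Xi$ has an $M$-Lipschitz extension to all configurations. Any measurable such extension satisfies*
$$
\mathbb P\Big(|\Xi(\nu)-\mathbb E\,\Xi(\nu)|>CMR^{\alpha-d/2}\big(\sqrt{t/k}+t/k\big)\Big)\le2e^{-t}.
$$

*Proof.* Extend by $\inf_{\tilde\nu\in\mathcal G}(\Xi(\tilde\nu)+M\mathsf d(\cdot,\tilde\nu))$, which is universally measurable. Reveal the points $Z_j$ one at a time. The $j$th martingale increment is at most $Mk^{-1}(\omega(Z_j)+\mathbb E\,\omega(Z_j))\le2MR^{\alpha-d}/k$. The conditional variances sum to at most $4M^2k^{-1}\int\omega^2\le CM^2R^{2\alpha-d}/k$. Apply Freedman's inequality. ∎

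Let $\langle\cdot\rangle$ denote the average over $\mathbb T_L$. Define the skew-symmetric flux corrector by
$$
(S_\theta)_{il}=\Delta^{-1}\big(\partial_l(F_\theta)_i-\partial_i(F_\theta)_l\big),\qquad\text{so that}\qquad\operatorname{div}S_\theta=F_\theta-\langle F_\theta\rangle .
$$
Extend $\phi$ to all $\xi\in\mathbb R^d$ by positive homogeneity of degree $1$, and extend $\mathsf j,F,S$ with degree $p-1$. Put
$$
|w|_\alpha=\sup_{x,x'}\frac{|w(x)-w(x')|}{(1+|x-x'|)^\alpha}.
$$

**Proposition 4.4 (corrector bounds).** *With high probability the following hold for all $A,A'\in\mathcal A$, all $G>0$, and all $|\xi|,|\xi'|\le G$.*

*(a) $\|D\phi_{\xi,A}\|_\infty\le C\delta|\xi|$, and $\mathsf j_{\xi,A}=\eta_A(x'-x)J(\xi\cdot(x'-x)+[\phi_{\xi,A}])$.*

*(b) With $t=|\xi-\xi'|+G(|A-A'|+L^{-1})$,*
$$
|\phi_{\xi,A}-\phi_{\xi',A'}|_\alpha\le Ct,\qquad|S_{\xi,A}-S_{\xi',A'}|_\alpha\le CG^{p-2}t .
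$$

*Proof.* *Step 1.* Consider the sets $\mathcal G$ with parameters in an $n^{-4}$-net of $\Theta$ and with dyadic $M\le n^3$. Let $t=0$ or $t=4^j\in[1,L^2]$, and put $R=\max(1,\sqrt t)$.

For $t>0$ the heat kernel is at most $CR^{-d}e^{-c|x|/R}$. The conjugate exponent of $q$ satisfies $d/q'<\alpha$. Hölder's inequality therefore gives $|e^{t\Delta}g(x_0)|\le C\|g\|$, and this is clear for $t=0$. By Lemma 4.2, the components of $e^{t\Delta}Y(x_0)$ are $CM$-Lipschitz on $\mathcal G$. By translation invariance, the means of their extensions do not depend on $x_0$.

Apply Lemma 4.3 to all these choices and to all $x_0$ in an $n^{-1}$-net. There are polynomially many choices, and $|\nabla Y|\le CM$ on $\mathcal G$. Recall that $d\ge2$ and $k\ge K\log n$. For large $K$ we conclude that, with high probability, whenever $\nu\in\mathcal G$ the field $e^{t\Delta}Y$ is everywhere within $\delta MR^{\alpha-1}$ of a deterministic constant. The same is then true of $\langle Y\rangle$. The heat flow is a contraction, and it converges exponentially to the mean on the time scale $L^2$. Hence
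$$
\|e^{t\Delta}Y-\langle Y\rangle\|_\infty\le C\delta M(1+t)^{(\alpha-1)/2}\quad\text{for all }t\ge0. \tag{4.11}
$$

*Step 2.* For $\theta$ in the net, let $M\ge1$ be the least dyadic number with $\nu\in\mathcal G(\theta,M)$. It is at most $n^3$, by (4.9). Since $\langle\nabla\kappa*\phi_\theta\rangle=0$, estimates (4.3) and (4.11) give $\|D\phi_\theta\|_\infty\le C\delta M+C\delta$. Thus $M=1$ and $\|D\phi_\theta\|_\infty\le C\delta$. By (4.9) the bound extends to all $\theta\in\Theta$. The truncation is then inactive, since $C\delta\le\delta^{1/2}$. This proves (a).

For two net points, the same argument gives $\|D(\phi_\theta-\phi_{\theta'})\|_\infty\le(C\delta M+C)|\theta-\theta'|$. So the least dyadic $M$ with $\nu\in\mathcal G(\theta,\theta',M)$ is bounded.

*Step 3.* We have $\nabla\Delta^{-1}(Y-\langle Y\rangle)=-\int_0^\infty\nabla e^{t\Delta}Y\,dt$. By (4.11) and the smoothing of the heat flow, its increment over a distance $s$ is at most
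$$
C\int_0^\infty\min(t^{-1/2},st^{-1})\,t^{(\alpha-1)/2}\,dt\le Cs^\alpha .
$$
Up to constants, $\kappa*\phi_\theta$ and $S_\theta$ are linear combinations of the components of $\nabla\Delta^{-1}(Y_\theta-\langle Y_\theta\rangle)$. Also $|w-\kappa*w|\le\|Dw\|_\infty$ for any $w$. So $\phi_\theta$, $S_\theta$ and their difference quotients are bounded in $|\cdot|_\alpha$ on the net. By (4.9), passing to arbitrary parameters costs at most $CL^{2d+1}n^{-4}\le C/L$. Homogeneity gives (b). ∎

### 4.2 The Effective Coefficient

Let $\mathsf s(z)=\eta(|z|)J(z_1)$ and $\mathsf m=\mathsf m_{e_1,I}$. Define
$$
\gamma=\frac p{(2\pi)^d}\int_{\mathbb R^d}\frac{|\hat{\mathsf s}|^2}{\mathsf m}\in(0,\infty).
$$
The integral converges because $\mathsf s$ is odd, compactly supported and square integrable.

**Proposition 4.5 (expansion of the coefficient).** *We have*
$$
\sigma_n(\varepsilon)=\sigma_\eta-\frac{\gamma+o(1)}k,\qquad b_n=\sigma_\eta\rho^2-\frac{\gamma+o(1)}k\,\rho, \tag{4.12}
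$$
*where $o(1)$ is uniformly small for admissible radii when $K$ is large and $\varepsilon_0$ is small. Moreover $\lambda\mapsto\sigma_n(\varepsilon/\lambda)$ is $C$-Lipschitz on the range of $\rho^{-1/d}$. Hence $b_n$ is $C$-Lipschitz.*

*Proof.* Let
$$
\mathsf E(\lambda)=L^{-d}\min_\phi\iint\eta(\lambda|x'-x|)\,\big|e_1\cdot(x'-x)+[\phi]\big|^p\,d\nu^2 .
$$
By (2.1), $\mathbb E\,\mathsf E(\lambda)=\lambda^{-d-p}\sigma_n(\varepsilon/\lambda)$. Taking $\phi=0$ shows that always $\mathsf E\le Cn$.

*Step 1.* The Lipschitz claim has content only if $\rho\not\equiv1$, and then $\eta$ is Lipschitz. On the event of Proposition 4.4 the minimizer is $\phi_{e_1,\lambda I}$. Inserting each of two minimizers in the other energy gives $|\mathsf E(\lambda)-\mathsf E(\lambda')|\le C|\lambda-\lambda'|$.

For an arbitrary configuration we may restrict to $\operatorname{osc}\phi\le nR_0$. Indeed, a gap longer than $R_0$ between consecutive values of $\phi$ can be shrunk to $R_0$ without increasing the energy. So $\mathsf E$ is always $Cn^{p+1}$-Lipschitz. Take expectations, using Proposition 4.4 with $m\ge p+1$.

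*Step 2.* The second formula in (4.12) follows from the first. It suffices to prove the first along sequences with $\varepsilon\to0$ and $k/\log n\to\infty$, and then we may let $\delta\to0$ slowly. Take $\theta=(e_1,I)$. Let $\mathcal G$ be the set of regular configurations with $\|D\phi\|_\infty\le C\delta$. We may assume $\mathbb P(\nu\notin\mathcal G)\le n^{-5}$.

On $\mathcal G$, expand the energy to second order in $[\phi]$. Eliminate the quadratic term using $\iint\mathsf j[\phi]\,d\nu^2=0$. With $z=x'-x$, the result is
$$
\mathsf E(1)=L^{-d}\iint_{|z|\le1}\Big(\eta(|z|)|z_1|^p+\frac p2\mathsf s(z)[\phi]+O(|[\phi]|^3)\Big)d\nu^2 . \tag{4.13}
$$

For $|z|\le1$, the function $\Xi_z=\phi(z)-\phi(0)$ is $C$-Lipschitz on $\mathcal G$, with $R=1$ and $x_0=0$. Extend it as in Lemma 4.3 and truncate it to $[-1,1]$. Translation invariance gives $\mathbb E[\Xi_z\mathbf 1_{\mathcal G}]=0$. Therefore $|\mathbb E\,\Xi_z|\le n^{-5}$ and $\mathbb E|\Xi_z|^3\le Ck^{-3/2}$.

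Let $\nu^z$ be $\nu$ with $Z_1,Z_2$ moved to $0,z$. Then $|\Xi_z(\nu^z)-\Xi_z(\nu)|\le C/k$. For bounded translation invariant $H$ vanishing on the diagonal,
$$
\mathbb E\,L^{-d}\iint H(x,x',\nu)\,d\nu^2=\Big(1-\frac1n\Big)\int\mathbb E\,H(0,z,\nu^z)\,dz .
$$
In particular $\int_{|z|\le1}\mathbb P(\nu^z\notin\mathcal G)\,dz\le Cn^{-4}$. Taking expectations in (4.13) gives
$$
\sigma_n(\varepsilon)=\sigma_\eta+\frac p2\int\mathsf s(z)\,\mathbb E\big[\Xi_z(\nu^z)-\Xi_z(\nu)\big]dz+O(k^{-3/2}+n^{-1}). \tag{4.14}
$$

*Step 3.* Let $\mathsf G$ be the odd solution of $\mathcal L_\theta\mathsf G=\mathsf s$ on $\mathbb R^d$ with $\hat{\mathsf G}=-\hat{\mathsf s}/\mathsf m$. It is the sum of $-\mathsf s/\int a_\theta$ and a continuous function vanishing at infinity, because $\hat{\mathsf s}\hat a_\theta/\mathsf m\in L^1$.

Fix $z$. Consider any sequence with $\nu,\nu^z\in\mathcal G$ and $|Z_1|,|Z_2|\to\infty$. Let $w_n$ be $k$ times the change of $\phi$ from $\nu$ to $\nu^z$, normalized by $w_n(0)=0$. Lemma 4.2, with $R=1$ and $x_0=x$, gives
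$$
Dw_n(x)\le C\sum_{x'\in\{0,z,Z_1,Z_2\}}(1+|x-x'|)^{\alpha-d}.
$$
By (4.10), uniformly on bounded sets,
$$
w_n\int a_\theta=a_\theta*(w_n\nu)-\mathsf s-\mathsf s(\cdot-z)+o(1).
$$
The convolutions are asymptotically equicontinuous, by (4.1). So a subsequence converges locally uniformly to a locally Riemann integrable function $w$. It satisfies $\mathcal L_\theta w=\mathsf s+\mathsf s(\cdot-z)$, and $Dw\to0$ at infinity.

The function $w-\mathsf G-\mathsf G(\cdot-z)$ is annihilated by $\mathcal L_\theta$. It is therefore continuous, with Fourier transform supported at the origin. It is a polynomial whose local oscillation vanishes at infinity, hence a constant. It follows that $w_n(z)\to2\mathsf G(z)$. Bounded convergence in (4.14) now gives $k(\sigma_n-\sigma_\eta)\to p\int\mathsf s\,\mathsf G=-\gamma$. ∎

**Lemma 4.6 (mean flux).** *With high probability, $|\langle F_{\xi,A}\rangle-\bar F(\xi,A)|\le CL^{\alpha-1}|\xi|^{p-1}$ for all $\xi\in\mathbb R^d$ and $A\in\mathcal A$.*

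*Proof.* By homogeneity, (4.9) and Proposition 4.5, it is enough to treat a fixed $\theta\in\Theta$ and take a union bound over a net. Write $\approx$ for equality up to $CL^{\alpha-1}$. Step 1 of Proposition 4.4, with $R\asymp L$, gives deterministic vectors $c_\theta$ such that $\langle F_\theta\rangle\approx c_\theta$ with high probability. We identify $c_\theta$ by a coupling.

Let $\lambda=(\det A)^{1/d}$ and $\mu=\lambda|A^{-T}\xi|$. Choose an orthogonal matrix $O$ such that $\Sigma=\lambda^{-1}OA$ satisfies $\Sigma^{-T}\xi=\mu e_1$. Then
$$
|\det\Sigma|=1,\qquad\eta_{\lambda I}(\Sigma z)=\eta_A(z),\qquad\mu e_1\cdot\Sigma z=\xi\cdot z .
$$
Let $E=B(0,cL)$ with $c$ small. Replace each $Z_j\in E$ by $\Sigma Z_j$, and each other point by an independent uniform point outside $\Sigma E$. The new configuration $\tilde\nu$ has the same law as $\nu$. We work on the event that both configurations satisfy the estimates proved so far.

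The functions $\phi_\theta$ and $\tilde\phi_{\mu e_1,\lambda I}\circ\Sigma$ solve the same equation in $E$, at distance more than $R_0$ from $\partial E$. Their difference $w$ has oscillation at most $CL^\alpha$. The difference of their edge fluxes is $a[w]$, with $0\le a\le C$. Testing with $w-w(0)$ times the square of a cutoff gives
$$
\iint_{(E/2)^2}a[w]^2\,d\nu^2\le CL^{d-2+2\alpha},\qquad\text{hence}\qquad\iint_{(E/2)^2}|a[w]|\,d\nu^2\le CL^{d-1+\alpha}.
$$

Let $\chi$ be a probability density supported in $E/4$ and smooth on the scale $L$. The bound on $S_\theta$ gives
$$
\langle F_\theta\rangle\approx\int\chi F_\theta\approx\iint\chi(x)\,\mathsf j_\theta\,(x'-x)\,d\nu^2 .
$$
The same holds for $\tilde\nu$ with $\chi\circ\Sigma^{-1}$. We conclude that $\Sigma c_\theta\approx\mu^{p-1}c_{e_1,\lambda I}$.

Apply this first with $\theta=(e_1,\lambda I)$ and $O=\operatorname{diag}(1,-1,\dots,-1)$. It shows that the components of $c_{e_1,\lambda I}$ orthogonal to $e_1$ are $\approx0$. On the good event, $e_1\cdot\langle F_{e_1,\lambda I}\rangle=\mathsf E(\lambda)$. Since always $\mathsf E\le Cn$, and we may take $m\ge3$, we get
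$$
c_{e_1,\lambda I}\approx\lambda^{-d-p}\sigma_n(\varepsilon/\lambda)\,e_1 .
$$
For general $\theta$ we obtain $c_\theta\approx\mu^{p-1}\lambda^{-d-p}\sigma_n(\varepsilon/\lambda)\Sigma^{-1}e_1=\bar F(\xi,A)$. ∎

## 5 Error Estimates

The arguments are now deterministic. Equations (3.5) and (3.6) are homogeneous, and the $Q_i$ are not all zero. In Sections 5.1–5.3 we multiply $y,f,v$ by a common factor so that
$$
\max_i|Q_i|=1 .
$$
The constants in these three subsections do not depend on $y$. We put $r(x)=1+\min_i|x-o_i|$ and abbreviate $V=V(\nabla v)$.

### 5.1 A Hardy Inequality for the Effective Solution

**Lemma 5.1 (singularities).** *We have $\operatorname{osc}v\asymp L^\beta$ and $|\nabla v|\le C(r-1)^{\beta-1}$.*

*Proof.* Since $(\beta-1)(p-1)=1-d$, the function $L^{-\beta}v$, written in the original coordinates, solves $-\operatorname{div}(b_nJ(\nabla w))=\sum_iQ_i\delta_{x_i}$. We have $\sum_iQ_i=0$. Testing with $w$ and using Morrey's inequality gives
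$$
(\operatorname{osc}w)^p\le C\|\nabla w\|_p^p\le C\operatorname{osc}w .
$$
Testing with cutoffs gives $1\le C\|\nabla w\|_p^{p-1}$. Hence $\operatorname{osc}w\asymp1$.

For small $s$, let $w_0$ solve the homogeneous equation in $B_s=B(x_i,s)$ with boundary values $w$. By (3.1) and Morrey's inequality,
$$
\|\nabla(w-w_0)\|_p^p\le C\|w-w_0\|_\infty\le Cs^{1-d/p}\|\nabla(w-w_0)\|_p .
$$
So $\|w-w_0\|_\infty\le Cs^\beta$. By (3.2), for $t\le1/2$,
$$
\operatorname*{osc}_{B_{ts}}w\le Ct\operatorname*{osc}_{B_s}w+Cs^\beta .
$$
Since $\beta<1$, we can fix $t$ with $Ct\le t^\beta/2$. Iteration gives $\operatorname{osc}_{B_s}w\le Cs^\beta$, and (3.2) gives the gradient bound. ∎

**Lemma 5.2 (Hardy inequality).** *There is $\varsigma\in(0,1-\beta]$, independent of $n$ and $\varepsilon$, such that the measure*
$$
d\pi=\mathbf 1_{\{r>2\}}\big(r^\varsigma|\nabla V|^2+L^{\varsigma-2}|V|^2\big)\,dx
$$
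*has mass at most $C$. If $R\ge2$ and $\zeta$ is Lipschitz and vanishes on $\{r\le R\}$, then*
$$
\int\zeta^2\,d\pi\le CR^{\beta-1}\int|\nabla v|^{p-2}|\nabla\zeta|^2 . \tag{5.1}
$$

*Proof.* We may assume $R\le CL$. In the present coordinates, (3.3) reads
$$
\int|\nabla V|^2\zeta^2\le C\int|V|^2\big(|\nabla\zeta|^2+L^{-2}\zeta^2\big). \tag{5.2}
$$
Testing (3.6) with $(v-\min v)\zeta^2$ and using the Cauchy–Schwarz inequality gives
$$
\int|V|^2\zeta^2\le CL^{2\beta}\int|\nabla v|^{p-2}|\nabla\zeta|^2. \tag{5.3}
$$

Let $U=(|V|+L^{-p})^{-t}$. By approximation we can apply (5.2) to $U\zeta$. Since $|V||\nabla U|\le tU|\nabla V|$, the term containing $\nabla U$ is absorbed when $t>0$ is small. Thus
$$
\int U^2|\nabla V|^2\zeta^2\le C\int U^2|V|^2\big(|\nabla\zeta|^2+L^{-2}\zeta^2\big).
$$
Fix such a $t$ with $2pt\le1-\beta$, and put $\varsigma=(1-\beta)pt$. On $\{r>2\}$, Lemma 5.1 gives
$$
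cr^\varsigma\le U^2\le L^{1-\beta},\qquad U^2|V|^2\le|\nabla v|^{p-pt}\le Cr^{\beta-1}|\nabla v|^{p-2}.
$$
Combining these bounds with (5.3) proves (5.1).

Finally, Lemma 5.1 gives $\int_{\{r\le s\}}|V|^2\le Cs^\beta$. By (5.2), the first part of $\pi$ has mass at most $Cs^{\varsigma+\beta-2}$ on $\{s\le r\le2s\}$. This is summable over dyadic $s$. The second part has mass at most $CL^{\varsigma+\beta-2}$. ∎

We now fix $\alpha=\varsigma/p\le(1-\beta)/2$. We work on the event that $\nu$ is regular and that Proposition 4.4 and Lemma 4.6 hold with this $\alpha$.

### 5.2 The Two-Scale Expansion

We first normalize the correctors at all labels at once. Take a smooth partition of unity $\{\varpi_i\}$ with $\varpi_i=1$ on $B(o_i,cL)$ and $|\nabla\varpi_i|\le C/L$. For a function $w$ put $w^\circ=w-\sum_iw(o_i)\varpi_i$. Then
$$
|w^\circ|\le C|w|_\alpha\,r^\alpha,\qquad|\nabla(w^\circ-w)|\le C|w|_\alpha\,L^{\alpha-1}. \tag{5.4}
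$$

Take a cubic grid of *sites* $\ell\in\mathbb T_L$ with spacing in $[\frac1{2\sqrt d},\frac1{\sqrt d}]$. Let $\{\chi_\ell\}$ be a smooth partition of unity with $\operatorname{supp}\chi_\ell\subset B(\ell,1)$ and $|\nabla\chi_\ell|\le C$. Put $R_1=10R_0$ and $B_\ell=B(\ell,R_1)$. A site is *far* if $r(\ell)>5R_1$, and *near* otherwise. The number of near sites is bounded. Define
$$
\xi_\ell=\nabla(\kappa*v)(\ell),\qquad G_\ell=|\xi_\ell|,\qquad H_\ell=\int_{4B_\ell}|\nabla v-\xi_\ell|,
$$
$$
T_\ell=\begin{cases}r(\ell)^\alpha H_\ell+L^{\alpha-1}G_\ell&\text{if }\ell\text{ is far},\\1&\text{if }\ell\text{ is near},\end{cases}\qquad E_\ell=(G_\ell+T_\ell)^{p-2}T_\ell .
$$
The numbers $T_\ell$ and $E_\ell$ will bound the local errors in the gradient and in the flux.

At far sites,
$$
\sup_{2B_\ell}|\nabla v|\le C(G_\ell+H_\ell),\qquad E_\ell T_\ell\le C\pi(4B_\ell). \tag{5.5}
$$
The first bound is (3.2). For the second, choose $\xi$ so that $V(\xi)$ is the mean of $V$ on $4B_\ell$, and let $H'=\int_{4B_\ell}|\nabla v-\xi|$. Then $H_\ell+|\xi_\ell-\xi|\le CH'$. Poincaré's inequality and (3.1) give
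$$
(G_\ell+H_\ell)^{p-2}H_\ell^2\le C\big(|\xi|^{p-2}H'^2+H'^p\big)\le C\int_{4B_\ell}|\nabla V|^2 .
$$
Also $(G_\ell+H_\ell)^p\le C\int_{4B_\ell}|V|^2$. Since $p\alpha=\varsigma$ and $r\le CL$, (5.5) follows. In particular $\sum_\ell E_\ell T_\ell\le C$.

Let $\phi_\ell,\mathsf j_\ell,F_\ell,S_\ell$ be the objects of Section 4 with parameters $(\xi_\ell,A(\ell))$. Set
$$
\tilde v=v(o_i)\ \text{ on each }B(o_i,R_0),\qquad\tilde v=\kappa*v+\sum_\ell\chi_\ell\phi_\ell^\circ\ \text{ elsewhere}.
$$
By Lemma 5.1, Proposition 4.4 and (5.4), we have $|\tilde v-v|\le C$.

If $|\ell'-\ell|\le3R_1$, then $|\xi_{\ell'}-\xi_\ell|\le CH_\ell$ and $|A(\ell')-A(\ell)|\le C/L$. So Proposition 4.4 and (5.4) give, on $2B_\ell$,
$$
|\phi^\circ_{\ell'}-\phi^\circ_\ell|\le CT_\ell,\qquad|S^\circ_{\ell'}-S^\circ_\ell|\le CE_\ell . \tag{5.6}
$$
Using also (3.4), for $x,x'\in2B_\ell$ and the same $\ell'$ we obtain
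$$
\big|[\tilde v]-\xi_\ell\cdot(x'-x)-[\phi_\ell]\big|\le CT_\ell,\qquad|WJ([\tilde v])-\mathsf j_{\ell'}|\le CE_\ell . \tag{5.7}
$$
At near sites these estimates say only that the quantities are bounded. By (5.7) and Lemma 5.1,
$$
\operatorname*{osc}_{2B_\ell}\tilde v\le Cr(\ell)^{\alpha+\beta-1}\le Cr(\ell)^{(\beta-1)/2}. \tag{5.8}
$$

For a function $\psi$ on the atoms, let $P_\ell(\psi)=\iint_{B_\ell^2}|[\psi]|\,d\nu^2$. Let $\bar\psi=\sum_\ell\psi_\ell\chi_\ell$, where $\psi_\ell$ is the $\nu$-average of $\psi$ on $B(\ell,1)$. On $\frac12B_\ell$, both $\sup|\nabla\bar\psi|$ and $\int|\psi-\kappa*\bar\psi|\,d\nu$ are at most $CP_\ell(\psi)$.

**Lemma 5.3 (consistency).** *For every $\psi$,*
$$
\Big|\iint WJ([\tilde v])[\psi]\,d\nu^2-\frac2k\sum_i\int W(o_i,\cdot)J(y_i-\tilde v)\psi\,d\nu\Big|\le C\sum_\ell E_\ell P_\ell(\psi).
$$

*Proof.* Write $\approx$ for equality up to the right-hand side. By (5.7),
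$$
\iint WJ([\tilde v])[\psi]\,d\nu^2\approx\sum_\ell\iint\chi_\ell(x)\,\mathsf j_\ell\,[\psi]\,d\nu^2 .
$$
Let $g=\psi-\kappa*\bar\psi$. The corrector equation, tested with $\chi_\ell g$, gives
$$
\sum_\ell\iint\chi_\ell(x)\,\mathsf j_\ell\,[g]\,d\nu^2=-\iint g(x')\sum_\ell[\chi_\ell]\,\mathsf j_\ell\,d\nu^2\approx0 .
$$
The last step uses $\sum_\ell[\chi_\ell]=0$ and (5.7). We may thus replace $\psi$ by $\kappa*\bar\psi$.

Next write
$$
[\kappa*\bar\psi](x,x')=\int\nabla\bar\psi(z)\cdot(x'-x)\int_0^1\kappa(z-x-s(x'-x))\,ds\,dz .
$$
Since $\sum_\ell(\chi_\ell(x)-\chi_\ell(z))=0$, estimate (5.7) lets us replace $\chi_\ell(x)$ by $\chi_\ell(z)$. The expression becomes $\int\sum_\ell\chi_\ell F_\ell\cdot\nabla\bar\psi$.

By Lemma 4.6 and (5.4),
$$
F_\ell=\bar F(\xi_\ell,A(\ell))+\operatorname{div}S^\circ_\ell+O(L^{\alpha-1}G_\ell^{p-1}).
$$
The field $\operatorname{div}(\sum_\ell\chi_\ell S^\circ_\ell)$ is divergence free, by skew-symmetry. So the middle term contributes $-\int(\sum_\ell S_\ell^\circ\nabla\chi_\ell)\cdot\nabla\bar\psi$. This is $\approx0$, by (5.6) and $\sum_\ell\nabla\chi_\ell=0$.

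Finally,
$$
\int\chi_\ell\,\big|\bar F(\xi_\ell,A(\ell))-\bar F(\nabla v,A)\big|\le CE_\ell ,
$$
by (5.5) at far sites and by Lemma 5.1 at near sites. Using (3.6), we have shown that
$$
\iint WJ([\tilde v])[\psi]\,d\nu^2\approx\int\bar F(\nabla v,A)\cdot\nabla\bar\psi=\sum_iQ_i\bar\psi(o_i). \tag{5.9}
$$
Replacing $\bar\psi(o_i)$ by the average of $\psi$ with weight $W(o_i,\cdot)\,d\nu$ costs $CP_\ell(\psi)$ at a near site. The formula for $Q_i$ completes the proof, since $\tilde v=v(o_i)$ wherever $W(o_i,\cdot)\ne0$. ∎

Let $e=f-\tilde v$ on the atoms, and define
$$
\mathcal N(\psi)=\sum_\ell\Big((G_\ell+T_\ell)^{p-2}P_\ell(\psi)^2+\iint_{B_\ell^2}|[\psi]|^p\,d\nu^2\Big).
$$

**Lemma 5.4 (energy of truncations).** *Let $\psi=\Psi(e)$, where $\Psi$ is nondecreasing and $1$-Lipschitz, with $\Psi(0)=0$. Then*
$$
\mathcal N(\psi)+\frac1k\sum_i\int W(o_i,\cdot)|\psi|^p\,d\nu\le C\sum_{\ell:\,P_\ell(\psi)\ne0}E_\ell T_\ell .
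$$

*Proof.* Let $\mathcal I_\ell$ be the $\nu^2$-integral of $W(|[\tilde v]|^{p-2}[\psi]^2+|[\psi]|^p)$ over $(2B_\ell)^2$. The increments $[\psi]$ have the sign of $[e]$ and are no larger in modulus. The same holds for $\psi$ and $e$. So (3.1), (3.5) and Lemma 5.3 give
$$
\sum_\ell\mathcal I_\ell+\frac1k\sum_i\int W(o_i,\cdot)|\psi|^p\,d\nu\le C\sum_\ell E_\ell P_\ell .
$$
We have $W\ge c$ for $|x-x'|\le2c_1$, with some $c_1\in(0,1)$. Chaining through a bounded number of small balls gives
$$
P_\ell^p\le C\iint_{B_\ell^2}|[\psi]|^p\,d\nu^2\le C\mathcal I_\ell .
$$

Suppose first that $T_\ell\le c_0G_\ell$, with $c_0$ small and $G_\ell>0$. By (5.7) and Proposition 4.4(a), if $\delta$ is small then $|[\tilde v]|\ge cG_\ell$ whenever $x'-x\in B(c_1\xi_\ell/G_\ell,c_1/2)$. Any two points at distance at most $c_1/4$ are joined by such edges to a common set of $\nu$-mass at least $c$. Chaining again gives $G_\ell^{p-2}P_\ell^2\le C\mathcal I_\ell$.

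In the remaining case $G_\ell\le T_\ell/c_0$, and $(G_\ell+T_\ell)^{p-2}P_\ell^2\le C(P_\ell^p+T_\ell^p\mathbf 1_{P_\ell\ne0})$.

In both cases Young's inequality gives, for every $t>0$,
$$
(G_\ell+T_\ell)^{p-2}P_\ell^2\le C\mathcal I_\ell+CE_\ell T_\ell\mathbf 1_{P_\ell\ne0},\qquad E_\ell P_\ell\le t\,\mathcal I_\ell+C_tE_\ell T_\ell\mathbf 1_{P_\ell\ne0}.
$$
Sum over $\ell$ and choose $t$ small. ∎

### 5.3 Proof of Theorem 2.1

Uniqueness follows from strict convexity. Since $|\tilde v-v|\le C$ and $\operatorname{osc}v\asymp L^\beta$, it remains to show that $|e|\le C$. By symmetry we prove only $e\le C$.

*Step 1: local oscillation.* At an atom $x$, equation (3.5) reads
$$
\int W(x,\cdot)J(f-f(x))\,d\nu+\frac1k\sum_iW(o_i,x)J(y_i-f(x))=0 .
$$
For $b>0$ we have $J(a-b)\le Ca_+^{p-1}-cb^{p-1}$. Hence, for every $t\in\mathbb R$ and either sign,
$$
(f(x)-t)_\pm^{p-1}\le C\int_{B(x,R_0)}(f-t)_\pm^{p-1}\,d\nu+\frac Ck\sum_iW(o_i,x)|y_i-t|^{p-1}. \tag{5.10}
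$$

Let $\ell$ be the site nearest to $x$, and let $t$ be the $\nu$-average of $f$ on $B_\ell$. Lemma 5.4 with $\psi=e$, together with (5.8), bounds the integral in (5.10) by $C$. If $W(o_i,x)\ne0$, the same lemma gives $|t-v(o_i)|\le Ck^{1/p}$. Also $|y_i-v(o_i)|^{p-1}\le Ck$, because $|Q_i|\le1$. So the last term in (5.10) is bounded, and $|f(x)-t|\le C$. The averages at neighboring sites differ by at most $C$. Therefore
$$
\operatorname*{osc}_{B_\ell}e\le C_1\quad\text{for all }\ell. \tag{5.11}
$$

Taking $\psi=1$ in (3.5) and in Lemma 5.3 gives
$$
\sum_i\int W(o_i,\cdot)\big(J(y_i-f)-J(y_i-\tilde v)\big)\,d\nu=0 .
$$
So $e\le0$ at some atom.

*Step 2: a sequence of bands.* Put $r_j=6R_12^j$ and $\tau_j=r_j^{(\beta-1)/2}$. Note that $\sum_j\tau_j<\infty$. Let $\Lambda$ be a large constant, to be chosen.

By (5.11), the values of $e$ on $\{r\le r_0\}$ lie in $N$ intervals of bounded length. We can therefore find a closed interval $I_0\subset(0,C(\Lambda))$ which avoids these values and has length $2\Lambda\sum_j\tau_j+C_1+1$. Obtain $I_{j+1}$ from $I_j$ by removing a length $\Lambda\tau_j$ at each end. Then $|I_j|>C_1$ for all $j$. Let $t_j=\min I_j$ and
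$$
\psi^j=\min\big((e-t_j)_+,|I_j|\big).
$$
By (5.11), $\psi^j$ is identically $0$ or identically $|I_j|$ on any $B_\ell$ which contains no atom with $e\in\operatorname{int}I_j$.

We prove by induction that
$$
e\notin\operatorname{int}I_j\ \text{ on }\{r\le r_j\},\qquad\mathcal N(\psi^j)\le C_24^{-pj}. \tag{5.12}
$$
For $j=0$ this follows from Lemma 5.4. Neither $C_2$ nor the constants in Steps 3 and 4 depend on $\Lambda$.

*Step 3: a smooth version of the band.* Assume (5.12) for $j$. Write $\psi=\psi^j$, and put
$$
g=\min(\psi,|I_j|-\psi)=\operatorname{dist}(e,\mathbb R\setminus I_j),\qquad\tilde g=\min(\bar\psi,|I_j|-\bar\psi).
$$
By Step 2, $\tilde g(o_i)=0$. Also $\|\nabla\bar\psi\|_{L^p}^p\le C\mathcal N(\psi)$. Morrey's inequality gives $|\tilde g(x)-\tilde g(x')|\le C4^{-j}|x-x'|^{1-d/p}$. Hence
$$
\tilde g\le C_3\tau_j\ \text{ on }\{r\le r_{j+1}\},\qquad\operatorname*{osc}_{4B_\ell}\tilde g\le C_3\tau_j\ \text{ for all }\ell .
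$$

We claim that $g\le C_4(\tilde g+\tau_j)$ at every atom $x$. We may assume $e(x)\in\operatorname{int}I_j$. Then $r(x)>r_j$, so the label term in (5.10) vanishes. By (5.8), the oscillation of $\tilde v$ on $B(x,R_0)$ is at most $C\tau_j$. By (5.11), $(e-t_j)_+\le2\psi$ on this ball. Apply (5.10) with $t=t_j+\sup_{B(x,R_0)}\tilde v$ to get
$$
\psi(x)\le C\Big(\int_{B(x,R_0)}\psi^p\,d\nu\Big)^{1/p}+C\tau_j\le C\bar\psi(x)+C\mathcal N(\psi)^{1/p}+C\tau_j\le C(\bar\psi(x)+\tau_j).
$$
The other sign in (5.10), used at the upper end of $I_j$, gives $|I_j|-\psi(x)\le C(|I_j|-\bar\psi(x)+\tau_j)$. Taking the minimum proves the claim.

*Step 4: decay of the energy.* For large $\Lambda$, Step 3 gives $g\le\Lambda\tau_j$ on $\{r\le r_{j+1}\}$. This is the first assertion of (5.12) for $j+1$.

Let $\zeta=(\tilde g-C_3\tau_j)_+$, which vanishes on $\{r\le r_{j+1}\}$. Suppose $P_\ell(\psi^{j+1})\ne0$. Then $B_\ell$ contains an atom with $g>\Lambda\tau_j$. So $\ell$ is far and, for large $\Lambda$, Step 3 gives $\zeta\ge\Lambda\tau_j/(2C_4)$ on $4B_\ell$. Lemma 5.4, (5.5) and the Hardy inequality (5.1) now yield
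$$
\mathcal N(\psi^{j+1})\le\frac C{\Lambda^2\tau_j^2}\int\zeta^2\,d\pi\le\frac C{\Lambda^2}\int|\nabla v|^{p-2}|\nabla\zeta|^2\le\frac C{\Lambda^2}\,\mathcal N(\psi^j).
$$
The last step uses $|\nabla\zeta|\le CP_\ell(\psi^j)$ and $|\nabla v|\le C(G_\ell+T_\ell)$ on $B(\ell,1)$ at far sites. Choosing $\Lambda$ with $C\Lambda^{-2}\le4^{-p}$ closes the induction.

*Step 5: conclusion.* For large $j$ the set $\{r\le r_j\}$ is the whole torus, so $e$ takes no value in $\operatorname{int}I_j$. Since $|I_j|>C_1$, estimate (5.11) shows that $e$ lies entirely on one side of this interval. It is nonpositive at some atom. Hence $e\le t_j\le C$ everywhere. ∎

### 5.4 Proofs of Theorem 2.2 and Corollary 2.3

We return to the original coordinates and labels. The function $u_n$ solves
$$
-\operatorname{div}(b_nJ(\nabla u_n))=\frac2{h^{p-1}}\sum_i\deg_i\,J(y_i-u_n(x_i))\,\delta_{x_i}.
$$
Let $s_n=\max_i|y_i-u_n(x_i)|$. By the proof of Lemma 5.1, $s_n\asymp h\operatorname{osc}u_n$. Truncation shows that $\min y\le u_n\le\max y$, and clearly $\operatorname{osc}y\le\operatorname{osc}u_n+2s_n$. Therefore
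$$
\operatorname{osc}u_n\asymp\frac1{1+h},\qquad s_n\asymp\min(h,1). \tag{5.13}
$$

By Lemma 5.1, $u_n$ and $u$ are bounded in $C^{0,\beta}$. Every point of $\mathbb T^d$ is within $\varepsilon$ of the sample. So Theorem 2.1 gives
$$
\big|\mathrm{err}_\infty-\|u_n-u\|_\infty\big|\le C\varepsilon^\beta. \tag{5.14}
$$
Since $\varepsilon^\beta=k^{-1/(p-1)}h$, the right-hand side is an arbitrarily small multiple of $\min(h,1)$ when $K$ is large and $\varepsilon_0$ is small. Also $\|u_n-u\|_\infty\ge s_n$. This proves $\mathrm{err}_\infty\ge c\min(h,1)$ for every $\rho$.

*Proof of Theorem 2.2(i).* Here $b_n$ is constant, so $u_n$ and $u$ are both $p$-harmonic away from the labels. By comparison, $\|u_n-u\|_\infty=s_n$. This gives the upper bound.

Suppose $h\to0$. Testing the difference of the two equations with $u_n-u$ shows that $u_n\to u$ in $W^{1,p}$. Hence the point masses of $-\operatorname{div}J(\nabla u_n)$ converge to the $q_i$:
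$$
\frac{2\deg_i}{\sigma_n(\varepsilon)}\,J\Big(\frac{y_i-u_n(x_i)}h\Big)\longrightarrow q_i .
$$
We have $\sigma_n(\varepsilon)\to\sigma_\eta$, $\deg_i\to\bar\eta$ in probability, and $\varepsilon^\beta/h\to0$. With (5.14) this proves (2.3).

For the lower bound on $\mathrm{err}_1$, it suffices to show that $|u_n-u|\ge c\min(h,1)$ on a ball of radius $c$. If $h$ is bounded below, this follows from (5.13) and the Hölder bound. Suppose then that $h$ is small, and let $y^*=\max y$.

If $y_i=y^*$, the strong maximum principle and comparison with the $p$-harmonic function $|x-x_i|^\beta$ give
$$
u(x)\le y^*-c|x-x_i|^\beta\quad\text{near }x_i. \tag{5.15}
$$
So $u$ is not a subsolution near $x_i$, which means $q_i>0$. By the continuity of the point masses just shown, $u_n(x_i)\le y^*-ch$ at these labels. At the other labels $u_n(x_i)\le y_i+Ch$. For large $C'$, the inequality
$$
u_n\le u-ch+C'h(y^*-u)
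$$
therefore holds at every label. Its right-hand side is an affine function of $u$, so by comparison it holds everywhere. Thus $u_n-u\le-ch/2$ on a fixed neighborhood of a maximal label. ∎

*Proof of Theorem 2.2(ii).* Let $b=\sigma_\eta\rho^2$. Let $\bar u_n$ minimize $\int b_n|\nabla\cdot|^p$ subject to $\bar u_n(x_i)=y_i$. By comparison, $\|u_n-\bar u_n\|_\infty\le s_n$. The upper bound follows once we show
$$
\|\bar u_n-u\|_\infty\le Ck^{-1}\log k. \tag{5.16}
$$

Put $w=\bar u_n-u$ and, for $t\ge0$,
$$
\mathcal I(t)=\int_{\{w>t\}}\big(|\nabla u|^{p-2}|\nabla w|^2+|\nabla w|^p\big).
$$
Test both equations with $(w-t)_+$. Since $|b_n-b|\le C/k$, we get $\mathcal I(t)\le Ck^{-2}\int_{\{w>t\}}|\nabla u|^p$. Next apply the analogue of (5.3) for $u$ on $\mathbb T^d$, with $\zeta=\min(1,(w-t)_+/s)$. It gives $\int_{\{w>t+s\}}|\nabla u|^p\le Cs^{-2}\mathcal I(t)$.

Hence $\mathcal I(t+C/k)\le\mathcal I(t)/2$. After $C\log k$ steps we have $\mathcal I\le k^{-p}$. Morrey's inequality then gives $w\le Ck^{-1}\log k$, because $w$ vanishes at the labels. The same argument applies to $-w$.

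For the lower bound, we first show that the hypothesis implies $\nabla\rho\cdot\nabla u\not\equiv0$. Suppose not, and test the equation for $u$ with $u\,g(\rho)$, where $g(s)=\prod_i(s-\rho(x_i))^2$. We get $\int\rho^2g(\rho)|\nabla u|^p=0$. Then $\rho$ takes finitely many values on the open set $\{\nabla u\ne0\}$, so $\nabla\rho=0$ there. This contradicts the hypothesis.

Fix a closed ball $B$, away from the labels, on which $\nabla\rho\cdot\nabla u\neq0$. There $u$ is smooth and $|\nabla u_n|\le C$. Let $\mathsf w=\|u_n-u\|_\infty$. We may assume $\mathsf w\le1/k$. For every $\psi$ supported in $B$,
$$
\int b\,\big(J(\nabla u_n)-J(\nabla u)\big)\cdot\nabla\psi=\int(b-b_n)J(\nabla u_n)\cdot\nabla\psi .
$$
Taking $\psi$ to be $u_n-u$ times the square of a cutoff gives $\int_{B/2}|\nabla(u_n-u)|^2\le Ck^{-2}$.

Now fix a nonzero $\psi\ge0$ in $C_c^\infty(B/2)$. Linearize $J$ at $\nabla u$ and integrate the linear term by parts. This shows that the left-hand side is $O(\mathsf w+k^{-2})$. By (4.12) and the equation for $u$, the right-hand side equals
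$$
\frac\gamma k\int\rho\,J(\nabla u)\cdot\nabla\psi+\frac{o(1)}k=\frac\gamma k\int\psi\,\nabla\rho\cdot J(\nabla u)+\frac{o(1)}k .
$$
The last integral is nonzero. So $\mathsf w\ge c/k$. Since $\mathsf w\ge s_n$, estimate (5.14) gives $\mathrm{err}_\infty\ge\mathsf w/2\ge c/k$. ∎

*Proof of Corollary 2.3.* There are at most $n$ radii. By the Borel–Cantelli lemma, almost surely Theorem 2.2 holds for all of them once $n$ is large. In case (i), $h$ is a positive power of $\varepsilon$ for fixed $n$. So $\varepsilon_*$ is within a constant factor of the smallest admissible radius. In case (ii) the terms $h$ and $1/k$ balance when $n^p\varepsilon^{p+d(p-1)}=1$. ∎

## 6 Improved Model

Slepčev and Thorpe [ST, Section 5] remove the spikes by imposing each label on all vertices within distance $2\varepsilon$ of the labeled point. Their experiments suggest that the distance $\varepsilon/2$ is enough. Fix any $\vartheta\in(0,2]$. Let $f_n^\vartheta$ minimize $\mathcal E_n$ subject to $f=y_i$ on $B(x_i,\vartheta\varepsilon)$ for all $i$, and let $\mathrm{err}^\vartheta_\infty=\max_j|f_n^\vartheta(X_j)-u(X_j)|$. All constants, including $K$, may now depend on $\vartheta$.

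**Theorem 6.1 (error of the improved model).** *Assume (A1)–(A5). For each admissible $\varepsilon$, with high probability,*
$$
\mathrm{err}_\infty^\vartheta\le C\Big(\varepsilon^\beta+\frac{\log k}k\Big).
$$
*If $\rho\equiv1$, then $\mathrm{err}^\vartheta_\infty\asymp\varepsilon^\beta$.*

*Proof.* We repeat Sections 5.1–5.3 with $f_n^\vartheta$ and $\bar u_n$ in place of $f_n$ and $u_n$. The $Q_i$ are now the point masses in the equation for $\bar u_n$. We have $\tilde v=y_i$ on $B(o_i,R_0)$. So $e$, and every $\psi=\Psi(e)$, vanishes on the constrained atoms, and (3.5) holds for such $\psi$. For small $\delta$, the constrained atoms at each label have $\nu$-mass at least $c$. Three points change.

First, $|\bar\psi(o_i)|\le CP_\ell(\psi)$ at a near site. So (5.9) gives Lemma 5.3 for these $\psi$, with a vanishing label term. Lemma 5.4 follows as before.

Second, the local average of $e$ near each label is bounded, by Lemma 5.4. This controls the constrained atoms in Step 1 of Section 5.3. Inequality (5.10) is needed only at the other atoms, where it remains valid.

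Third, the existence of an atom with $e\le0$ is immediate.

We conclude that $\max_j|f_n^\vartheta(X_j)-\bar u_n(X_j)|\le C\varepsilon^\beta$. The general bound follows from (5.16). If $\rho\equiv1$, then $\bar u_n=u$. For the lower bound, apply (5.15) at a sample point with $\vartheta\varepsilon/2\le|X_j-x_i|<\vartheta\varepsilon$. ∎

So, for uniform data in the well-posed regime, the improved model reduces the maximum error by a factor of order $k^{1/(p-1)}$. Its best radius is again of the order of the connectivity radius.

## 7 Comparison with Numerical Experiments

The two-dimensional experiments of [ST] in the well-posed regime use uniform data, the indicator kernel and $p=4$. The fitted optimal radius is $1.394\,n^{-0.452}$, and the fitted connectivity radius is $1.368\,n^{-0.452}$.

For these parameters on the torus, Theorem 2.2 gives an error of order $(n\varepsilon^4)^{1/3}$. The optimal radius is of order $(\log n/n)^{1/2}$, in agreement with the observed scaling. The optimal error is of order $n^{-1/3}(\log n)^{2/3}$. For a generic nonuniform density and a Lipschitz kernel, Corollary 2.3 gives instead the radius $n^{-2/5}$ and the error $n^{-1/5}$, up to logarithms.

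Some questions remain. The experiments were run on a square, and we do not treat boundary layers. They suggest that the ratio of the optimal radius to the connectivity radius tends to $1$, whereas we prove that it is bounded. The cases $d=1$ and $d=2<p<3$ are not covered. We also do not know whether the logarithm in Theorem 2.2(ii) is needed.
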